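\documentclass[11pt,draftclsnofoot,letterpaper,onecolumn]{IEEEtran}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{cite}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\dsf}{{\sf d}}

\newtheorem{defn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Exact Limits of Caching in Wireless D2D Networks with Arbitrary Placement or Arbitrary Delivery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a Device-to-Device (D2D) network of $n$ nodes. Each node stores the equivalent of $M$ files out of
$m$, and the nodes serve each other's asynchronous demands with no help from a server. Ji, Caire and Molisch
achieved the rate $m/M-1$ when $t=nM/m$ is an integer. This rate is known to be optimal if the caches are
uncoded and, in addition, every bit is decoded from a single transmitter. In general it is known to be within
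a factor of $4$ of the optimum. We prove that it is exactly optimal, for every $n$ and every integer $t$, as
soon as \emph{one} of the two phases of the scheme is linear. If the transmissions are linear, then no
placement can do better, even a nonlinear one that mixes all the files. If the caches are linear, then no
delivery protocol can do better, even a nonlinear and interactive one. The same argument proves the exact
optimality of the Maddah-Ali--Niesen rate for the shared link. It also shows that, when a neighborhood stores
many copies of the library, spatial reuse does not improve even the leading constant of the throughput, other
than through the link rate.

For schemes in which both phases are nonlinear we have only a partial answer. If one of the phases avoids
mixing unrelated segments, we find the exact shared-link rate, and the D2D rate within a factor $1+1/t$. The
fully unrestricted problem remains open.
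\end{abstract}

\section{Introduction}
\label{sec:intro}

On-demand video is requested by many users from a comparatively small library, and memory on the user devices
is much cheaper than wireless bandwidth. Caching turns the former resource into the latter. The basic
information theoretic problem is to find the best possible rate of exchange.

Maddah-Ali and Niesen \cite{mn} posed this problem for a server that reaches $n$ users over a shared link.
With a library of $m$ files, caches of $M$ files and integer $t=nM/m$, their scheme sends the equivalent of
$(n-t)/(t+1)$ files. For $m\ge n$, this is optimal when the caches hold plain bits of the files
\cite{wtp,yma-exact}. Without that restriction, Yu, Maddah-Ali and Avestimehr \cite{yma-two} showed that for
large libraries the scheme is optimal for $n\le 5$ and in certain ranges of $t$, and within a factor of $2$
otherwise.

Ji, Caire and Molisch \cite{jcm} removed the server. In their Device-to-Device (D2D) network every message is
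computed from the cache of the node that sends it. They achieved the rate $(n-t)/t=m/M-1$, proved its order
optimality by cut-set bounds, and found that spatial reuse does not improve the scaling law of the throughput.
The multiplicative gap was later reduced to $8$ in \cite{st} and to $4$ by Yapar, Wan, Schaefer and Caire
\cite{ywsc}. The latter work also proves exact optimality under two simultaneous restrictions: the placement
is uncoded, and the delivery is \emph{one-shot}, i.e., each missing bit is recovered from the message of a
single node. If only the second restriction is dropped, the gap in \cite{ywsc} is a factor of up to $2$.

The exact converses in \cite{wtp,yma-exact,ywsc} label each bit by the set of nodes that store it, and then
apply an index coding bound. No such labels exist when the caches are coded. This leaves open whether the rate
$m/M-1$ is a limit of the network or only a limit of simple placements and simple decoders.

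\subsection{Overview of the Main Results}

We use the model of \cite{jcm}, in which users stream short segments of long files. Our results are the
following.
\begin{enumerate}
\item Every D2D scheme with linear transmissions has rate at least $m/M-1$, whatever the nodes store and
however they decode. The same holds for every scheme with linear caches, whatever the delivery protocol
(Theorem~\ref{thm:d2d}). For integer $t$ this matches \cite{jcm} for all $n$. Uncoded placement with
arbitrary delivery is a special case.
\item Under either assumption the shared link needs rate $(n-t)/(t+1)$ (Theorem~\ref{thm:shared}). Hence, for
integer $1\le t<n$, removing the server costs exactly a factor $1+1/t$.
\item Under either assumption, with transmission range $r$ and link rate $C_r$, the per-user throughput is at
most $C_r\frac{M}{m-M}(1+o(1))$ when the caches in a neighborhood hold many copies of the library
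(Theorem~\ref{thm:reuse}). This is the expression achieved without any reuse.
\item Suppose that both phases may be nonlinear, but that either each segment is cached separately or only
requested segments enter the transmissions. Then the Maddah-Ali--Niesen tradeoff is exactly optimal for the
shared link, and $m/M-1$ is within a factor $1+1/t$ of the D2D optimum (Theorem~\ref{thm:local} and
Corollary~\ref{cor:local}).
\end{enumerate}

Section~\ref{sec:model} defines the model. Section~\ref{sec:linear} states the first three results and
explains the method on an example. Section~\ref{sec:local} treats schemes with two nonlinear phases, and
Section~\ref{sec:conclusions} concludes. The proofs are collected in the Appendices.

\subsection{Remarks}

We do not prove optimality among all schemes. If both phases are nonlinear and both mix unrelated segments,
our bounds do not apply. For non-integer $t$, the bounds of Theorems~\ref{thm:d2d} and~\ref{thm:shared} are
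valid but lie slightly below the rate of memory sharing. They also concern the limit of long files, with $n$
fixed, which is the order of limits used in \cite{jcm}.

Several ingredients of the proof come from elsewhere. The chain of subspaces in Appendix~\ref{app:layers} is a
principal partition of a submodular function \cite{fujishige}. For linear caches it is the Harder--Narasimhan
filtration \cite{hn} of a filtered vector space, as used by Faltings and W\"ustholz \cite{fw}. Linearity
enters through the existence of common information, as in the proof of Ingleton's inequality in \cite{hrsv}.
Lemma~\ref{lem:shearer} is a finite-field Brascamp--Lieb inequality that generalizes Shearer's lemma
\cite{cgfs}. It is not new, and we reprove it by the critical subspace induction of \cite{bcct,cdksy}. The
telescoping in Lemma~\ref{lem:saturation} follows the pinning argument of \cite{montanari,rt}. The proof of
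Theorem~\ref{thm:local} uses sequential decoding as in \cite{gr,yma-two}, together with a triangular count
similar to that used for linear regenerating codes in \cite{pk,duursma}. For regenerating codes, the linearity
assumption was recently removed by Tian \cite{tian}.

\section{Network Model and Problem Definition}
\label{sec:model}

The $n$ nodes lie on a square grid of spacing $1/\sqrt n$ in the unit square. Links obey the protocol model
with parameters $r,\Delta>0$: a node receives a packet only if the sender is at distance less than $r$ and
every other active sender is at distance at least $(1+\Delta)r$. A sender emits $C_r$ bits per channel use.

The library consists of $m$ files of $L$ packets, and each packet has $F$ independent uniform bits. A node
requests $L'$ consecutive packets of one file. We keep $L'$ fixed and let $L$ grow through its multiples. The
library then splits into
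\[
N=\frac{mL}{L'}
\]
disjoint \emph{segments} $W=(W_1,\ldots,W_N)$. For a converse it suffices to consider requests for these
segments. We denote such a request vector by $\dsf=(d_1,\ldots,d_n)\in[N]^n$, where $[N]=\{1,\ldots,N\}$.
All entropies are measured in units of $FL'$ bits, so that $H(W_j)=1$. We let $\mu=M/m$ and $t=n\mu$.

\begin{defn}
{\bf (Caching Phase)} Before the requests are known, node $u$ stores a function $Z_u$ of $W$ of at most $MFL$
bits. Thus $H(Z_u)\le\mu N$. \hfill$\lozenge$
\end{defn}

\begin{defn}
{\bf (Delivery Phase)} The requests determine a schedule of messages, with their senders and lengths. Each
message is a function of the sender's cache and of the messages that the sender has already received. Node $u$
estimates its requested packets from $Z_u$ and the messages it receives. We write $X_{\dsf}$ for the list of
all messages. The rate $R$ is the largest total length of this list over the requests, divided by $FL'$.
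\hfill$\lozenge$
\end{defn}

This definition includes that of \cite{jcm}, where a message depends on the sender's cache only. When
$r\ge\sqrt2$, one node transmits at a time and all nodes hear it. In the \emph{shared-link} variant,
$X_{\dsf}$ is an arbitrary function of $W$, sent by a server to all nodes. As in \cite{jcm}, D2D operation
requires $t\ge1$.

Let $P_e$ be the largest error probability over nodes and requests. A rate is achievable if it is approached
by schemes with $P_e\to0$ as $F\to\infty$. If the delivery takes at most $t_s$ channel uses, the throughput is
$T=FL'/t_s$. By Fano's inequality,
\begin{equation}
\label{eq:fano}
H(W_{d_u}\mid X_{\dsf},Z_u)\le\varepsilon\triangleq P_e+\frac1{FL'} .
\end{equation}

\begin{defn}
\label{def:linear}
{\bf (Linear Phases)} A scheme has \emph{linear placement} if every $Z_u$ is an $\FF_2$-linear function of the
library bits. It has \emph{linear delivery} if, for every request vector, every message is an $\FF_2$-linear
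function of the library bits. It has \emph{a linear phase} if at least one of the two properties holds.
\hfill$\lozenge$
\end{defn}

Codes over binary extension fields are included, and the proofs work over any finite field. With linear
delivery, the caches, the maps from caches to messages and the decoders are all arbitrary. With linear
placement, the messages and the decoders are arbitrary. In both cases, either phase may code across all files.

We denote by $R^*_{\rm lin}(M)$ the limit inferior, as $L\to\infty$, of the optimal D2D rate over schemes with
a linear phase. Similarly, $T^*_{\rm lin}(M)$ is the limit superior of their optimal throughput.

\section{Schemes with a Linear Phase, Converse Bound and Exact Rate}
\label{sec:linear}

\subsection{Transmission range $r\ge\sqrt2$}

Our main result is the following.

\begin{theorem}
\label{thm:d2d}
For $r\ge\sqrt2$ and $1\le t\le n$, every rate achievable by D2D schemes with a linear phase satisfies
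\begin{equation}
\label{eq:d2d}
R\ \ge\ \frac mM-1-\frac{11\,n^3}{N^{1/5}} .
\end{equation}
In particular, $R^*_{\rm lin}(M)\ge \frac mM-1$. \hfill$\square$
\end{theorem}

Theorem~\ref{thm:d2d} is proved in Appendix~\ref{app:main}, using the lemmas of
Appendices~\ref{app:layers}--\ref{app:cross}. We have not tried to optimize the vanishing term.

\begin{corollary}
\label{cor:exact}
For $r\ge\sqrt2$ and $t\in\{1,\ldots,n-1\}$,
\[
R^*_{\rm lin}(M)=\frac mM-1,\qquad T^*_{\rm lin}(M)=C_r\,\frac{M}{m-M}.
\]
\hfill$\square$
\end{corollary}

\begin{IEEEproof}
By \cite[Theorem~1]{jcm}, for integer $t$ the rate $m/M-1$ is achieved with uncoded caches and XORed messages.
Theorem~\ref{thm:d2d} gives the converse. Since only one sender can be received at a time, $T=C_r/R$.
\end{IEEEproof}

The proof uses the D2D constraint in a single step. Omitting that step gives the following bound, which is
also proved in Appendix~\ref{app:main}.

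\begin{theorem}
\label{thm:shared}
For $0\le t\le n$, every rate achievable on the shared link by schemes with a linear phase satisfies
\[
R\ \ge\ \frac{n-t}{t+1}-\frac{11\,n^3}{N^{1/5}} .
\]
\hfill$\square$
\end{theorem}

For integer $t$, the first term is the rate achieved in \cite{mn}. Taking $L=L'$ and $N=m$, both theorems also
apply to requests for whole files from a large library.

\subsection{Transmission range $r<\sqrt2$}

With a short range, many senders can be active at once. The next bound holds for every schedule, clustered or
not, and it allows relaying over several hops.

\begin{theorem}
\label{thm:reuse}
Let $0<M<m$ and $g=\min\{n,\Delta^2r^2n/2\}$. Then
\begin{equation}
\label{eq:reuse}
T^*_{\rm lin}(M)\ \le\ C_r\,\frac{M}{m-M}\left(1+\frac{m}{gM}\right).
\end{equation}
\hfill$\square$
\end{theorem}

The proof is in Appendix~\ref{app:reuse}. The clustering scheme of \cite{jcm} achieves
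$\frac{C_r}{\Kc}\frac{M}{m-M}$, where $\Kc$ is its reuse factor, and the scheme without reuse achieves
$C_{\sqrt2}\frac{M}{m-M}$. Hence, when $gM\gg m$, reducing the range improves the throughput by at most the
ratio $C_r/C_{\sqrt2}$ of the link rates, up to a factor $1+o(1)$.

\subsection{An Example}
\label{sec:example}

Let $n=4$ and $M=m/2$, so that $t=2$ and the rate of \cite{jcm} is $1$. The cut-set bound of \cite{jcm} and
the shared-link rate both equal $2/3$. Suppose that every library bit is stored, uncoded, by exactly two
nodes, and let the delivery be arbitrary. Take four distinct requests, and let $Y_u=(Z_u,W_{d_u})$ be what node
$u$ knows after decoding. We bound $\sum_u I(X_{\dsf};Y_u)$ in two ways, neglecting $\varepsilon$.

Each library bit belongs to at most three of the $Y_u$, namely those of its two holders and of its requester.
Order the bits. Since they are independent, $I(X_{\dsf};Y_u)$ is at most the sum, over the bits of $Y_u$, of
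the information that $X_{\dsf}$ gives on that bit conditioned on all earlier library bits. Therefore
\[
\sum_u I(X_{\dsf};Y_u)\le 3H(X_{\dsf}).
\]
On the other hand, each node knows the messages that it sends and learns the part of its segment that it did
not store. This gives
\[
\sum_u I(X_{\dsf};Y_u)\ge H(X_{\dsf})+\sum_u H(W_{d_u}\mid Z_u).
\]
On average over the requests, the last sum is at least $2$. Hence $2R\ge2$, and the rate $1$ is optimal for
such placements.

\subsection{Discussions}

The example explains the two denominators in Theorems~\ref{thm:d2d} and~\ref{thm:shared}. A transmitted bit
can share at most $t+1$ bits of information with the nodes. A server can make all of them useful. In a D2D
network one of them is always spent on the sender, and only $t$ remain.

For general caches, the difficulty is to make sense of the number of holders of a bit. We do this by a
variational problem. We allow any linear function $A$ of the library to be revealed to all nodes at a price
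$\lambda$ per bit, and we minimize
\[
\sum_u H(Z_u\mid A)+\lambda H(A).
\]
For uncoded caches, it is optimal to reveal the bits with more than $\lambda$ holders. For arbitrary caches
the minimizers are still nested, and they cut the library into layers, each with a well-defined degree of
replication. Two facts then replace the counting in the example.

The first is that a typical request vector raises the replication of each layer by at most one, although all
$n$ nodes acquire a new segment. This is not obvious when the caches couple different segments. We obtain it
by first giving the nodes a negligible random collection of segments for free, after which the effects of $n$
new requests are almost additive (Appendix~\ref{app:request}). This step needs no assumption on the scheme.

The second is that the information between the messages and the nodes can be charged layer by layer
(Lemma~\ref{lem:cross}). This is the only place where a linear phase is used. We intersect a layer either with
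the messages or with the caches, and so it is enough that one of the two be linear.

\section{Schemes with Two Nonlinear Phases}
\label{sec:local}

We now drop linearity and instead restrict which segments may be mixed.

\begin{defn}
{\bf (Local Phases)} A scheme has \emph{separate placement} if $Z_u=(Z_{u,1},\ldots,Z_{u,N})$, where $Z_{u,j}$
is an arbitrary function of $W_j$. It has \emph{request-only delivery} if $X_{\dsf}$ is an arbitrary function
of $(W_{d_1},\ldots,W_{d_n})$. \hfill$\lozenge$
\end{defn}

Separate placement is natural when titles are added and deleted over time, since the remaining cache content
need not be recomputed.

\begin{theorem}
\label{thm:local}
Let $N\ge n$. For schemes with separate placement and arbitrary delivery, let $\tilde t=t$. For schemes with
request-only delivery and arbitrary placement, let $\tilde t=tN/(N-n+1)$. In either case, every rate
achievable on the shared link satisfies
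\begin{equation}
\label{eq:local}
R\ \ge\ \max_{q\in[n]}\left\{\frac{2n-q+1}{q+1}-\frac{(n+1)\,\tilde t}{q(q+1)}\right\}.
\end{equation}
\hfill$\square$
\end{theorem}

The proof is in Appendix~\ref{app:local}. The $q$-th line in (\ref{eq:local}) passes through the points
$\left(x,\frac{n-x}{x+1}\right)$ with $x=q-1$ and $x=q$. Thus (\ref{eq:local}) is the whole tradeoff of
\cite{mn}, including memory sharing, evaluated at $\tilde t$. It is tight for all $N\ge n$ under separate
placement, and as $N\to\infty$ under request-only delivery. The lines with $q$ larger than about $n/2$ were
obtained for large libraries, with no restriction on the scheme, in \cite[Theorem~4]{yma-two}.

A server can simulate any D2D protocol, and the scheme of \cite{jcm} has both local properties. Hence we have:

\begin{corollary}
\label{cor:local}
Let $r\ge\sqrt2$ and $t\in[n]$. As $L\to\infty$, the optimal rate of D2D schemes with separate placement or
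with request-only delivery lies between $\frac{t}{t+1}\left(\frac mM-1\right)$ and $\frac mM-1$.
\hfill$\square$
\end{corollary}

\section{Conclusions}
\label{sec:conclusions}

For asynchronous demands and integer $t$, the D2D rate $m/M-1$ and the shared-link rate $(n-t)/(t+1)$ cannot
be improved while either phase of the scheme remains linear. Coding across files, joint decoding of several
senders, interaction, and nonlinearity in a single phase bring no gain. A scheme that beats \cite{jcm} must be
nonlinear in both phases. To gain more than a factor $1+1/t$, it must also code across segments in the caches
and use unrequested segments in the delivery.

Whether such a scheme exists is open. Our method would extend to any family of auxiliary variables that
contains the messages and has the common information property used in Lemma~\ref{lem:basic}. General random
variables do not have this property.

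\appendices

\section{Linear Variables and Layers}
\label{app:layers}

A \emph{linear variable} is a subspace $A$ of the space of linear forms in the library bits, identified with
the vector of values of these forms. Its entropy is $\dim A/(FL')$. There are finitely many linear variables;
the smallest is $0$ and the largest is $W$. We write $A\vee B$ for the sum of two subspaces, which is
equivalent to the pair $(A,B)$, and $A\wedge B$ for their intersection. Then
\begin{equation}
\label{eq:modular}
H(A\vee B)+H(A\wedge B)=H(A)+H(B),
\end{equation}
and therefore $H(A\mid B)=H(A)-H(A\wedge B)$.

\begin{lemma}
\label{lem:basic}
Let $A,B$ be linear variables and let $Y_1,Y_2$ be arbitrary random variables. If $Y_0$ is a function of $Y_1$
and also a function of $Y_2$, then
\[
H(Y_1,Y_2\mid A\vee B)+H(Y_0\mid A\wedge B)\le H(Y_1\mid A)+H(Y_2\mid B).
\]
In particular, for every random variable $Y$,
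\begin{equation}
\label{eq:basic}
H(Y\mid A\vee B)+H(Y\mid A\wedge B)\le H(Y\mid A)+H(Y\mid B).
\end{equation}
\hfill$\square$
\end{lemma}

\begin{IEEEproof}
The pair $(Y_0,A\wedge B)$ is a function of each of $(Y_1,A)$ and $(Y_2,B)$, so its entropy is at most their
mutual information. That is,
\[
H(Y_1,Y_2,A\vee B)+H(Y_0,A\wedge B)\le H(Y_1,A)+H(Y_2,B).
\]
Now subtract (\ref{eq:modular}).
\end{IEEEproof}

A set $D\subseteq[n]\times[N]$ specifies segments that are given to the nodes in addition to their caches. For
a price $\lambda\ge0$ and a linear variable $A$, let
\begin{align*}
Y_u^D&=\big(Z_u,\ (W_j:(u,j)\in D)\big),\\
c_\lambda(D,A)&=\sum_{u=1}^n H(Y_u^D\mid A)+\lambda H(A),\\
\Phi_\lambda(D)&=\min_A c_\lambda(D,A).
\end{align*}
Fix a minimizer $U_\lambda(D)$ for each $\lambda$ and $D$, choosing $U_0(D)=W$. By Lemma~\ref{lem:basic} and
(\ref{eq:modular}),
\begin{equation}
\label{eq:submod}
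c_\lambda(D\cup E,A\vee B)+c_\lambda(D\cap E,A\wedge B)\le c_\lambda(D,A)+c_\lambda(E,B).
\end{equation}

\begin{lemma}
\label{lem:layers}
The following hold for arbitrary caches.
\begin{enumerate}
\item[(a)] $\Phi_\lambda$ is nondecreasing and submodular, and adding one pair to $D$ increases it by at most
$1$. The same is true if the minimum is restricted to the subspaces of a fixed linear variable.
\item[(b)] With $U=U_\lambda(D)$, every linear variable $A$ satisfies
$\sum_u I(A;Y_u^D\mid U)\le\lambda H(A\mid U)$.
\item[(c)] If $c_\lambda(D,B)\le\Phi_\lambda(D)+\delta$ and $\eta>0$, then
$H(U_{\lambda+\eta}(D)\mid B)\le\delta/\eta$. In particular, $U_{\lambda+\eta}(D)\subseteq U_\lambda(D)$.
\item[(d)] If $\lambda>n$, then $U_\lambda(D)=0$. \hfill$\square$
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) For each $A$, adding a pair to $D$ increases $c_\lambda(D,A)$ by an amount in $[0,1]$. Submodularity
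follows by taking $A$ and $B$ in (\ref{eq:submod}) to be minimizers for $D$ and $E$. The subspaces of a fixed
linear variable are closed under $\vee$ and $\wedge$, so the same argument applies to the restricted minimum.

(b) This is the inequality $c_\lambda(D,A\vee U)\ge c_\lambda(D,U)$.

(c) Let $A=U_{\lambda+\eta}(D)$. By (\ref{eq:submod}) and $c_\lambda(D,A\vee B)\ge\Phi_\lambda(D)$,
\[
c_\lambda(D,A\wedge B)\le c_\lambda(D,A)+\delta .
\]
Since $A$ is optimal at price $\lambda+\eta$,
\[
c_\lambda(D,A)+\eta H(A)\le c_\lambda(D,A\wedge B)+\eta H(A\wedge B).
\]
Adding the two inequalities gives $\eta H(A\mid B)\le\delta$.

(d) We have $c_\lambda(D,A)\ge c_\lambda(D,0)+(\lambda-n)H(A)$.
\end{IEEEproof}

By (a), the increment of $\Phi_\lambda$ caused by a given pair can only decrease when $D$ is enlarged. We refer
to this as \emph{diminishing returns}.

\section{The Effect of One Request Vector}
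\label{app:request}

For a request vector $\dsf$, write $D+\dsf=D\cup\{(u,d_u):u\in[n]\}$, and define
\[
\delta_\lambda(D,\dsf)=\sum_{u=1}^n\Big[\Phi_{\lambda+1}\big(D\cup\{(u,d_u)\}\big)-\Phi_{\lambda+1}(D)\Big]
-\Big[\Phi_{\lambda+1}(D+\dsf)-\Phi_{\lambda+1}(D)\Big].
\]
This quantity is nonnegative by diminishing returns. When it is small, the $n$ requests together shift the
layers by no more than a single request could.

\begin{lemma}
\label{lem:shift}
For arbitrary caches, $\lambda\ge0$ and $\eta>0$,
\[
H\big(U_{\lambda+1+\eta}(D+\dsf)\ \big|\ U_\lambda(D)\big)\le\frac{\delta_\lambda(D,\dsf)}{\eta}.
\]
\hfill$\square$
\end{lemma}

\begin{IEEEproof}
Let $U=U_\lambda(D)$, $\nu=\lambda+1$ and $\Psi(E)=\min_{A\subseteq U}c_\nu(E,A)$. First let $E$ be either $D$
or $D\cup\{(v,d_v)\}$ for a single node $v$. Then $Y_u^E=Y_u^D$ for all nodes but at most one. By
Lemma~\ref{lem:layers}(b), every linear variable $A$ satisfies
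\[
\sum_u I(A;Y_u^E\mid U)\le\sum_u I(A;Y_u^D\mid U)+H(A\mid U)\le\nu H(A\mid U).
\]
Equivalently, $c_\nu(E,A\vee U)\ge c_\nu(E,U)$. By (\ref{eq:submod}) this implies
$c_\nu(E,A\wedge U)\le c_\nu(E,A)$. Hence $\Psi(E)=\Phi_\nu(E)$ for these sets $E$.

By Lemma~\ref{lem:layers}(a), $\Psi$ also has diminishing returns. Therefore
\[
\Psi(D+\dsf)\le\Psi(D)+\sum_u\Big[\Psi\big(D\cup\{(u,d_u)\}\big)-\Psi(D)\Big]
=\Phi_\nu(D+\dsf)+\delta_\lambda(D,\dsf).
\]
Let $B\subseteq U$ attain $\Psi(D+\dsf)$. Lemma~\ref{lem:layers}(c), applied to $D+\dsf$ at price $\nu$, gives
$H(U_{\nu+\eta}(D+\dsf)\mid B)\le\delta_\lambda(D,\dsf)/\eta$. Replacing $B$ by $U$ can only decrease this
entropy.
\end{IEEEproof}

Let $\dsf^{1},\dsf^{2},\ldots$ be independent and uniform on $[N]^n$. Put $D_0=\emptyset$ and
$D_{s+1}=D_s+\dsf^{s+1}$. From now on, entropies are computed for fixed values of these vectors, and $\EE$
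denotes the average over them.

\begin{lemma}
\label{lem:saturation}
For arbitrary caches, every $\lambda\ge0$ and every integer $b\ge1$,
\[
\sum_{s=0}^{b-1}\EE\,\delta_\lambda(D_s,\dsf^{s+1})\le n .
\]
\hfill$\square$
\end{lemma}

\begin{IEEEproof}
Write $\Phi=\Phi_{\lambda+1}$. Let $j$ be uniform on $[N]$ and independent of everything else, and put
\[
a_s=\sum_u\EE\big[\Phi(D_s\cup\{(u,j)\})-\Phi(D_s)\big]\in[0,n].
\]
Let $E_u=D_s\cup\{(v,d^{s+1}_v):v<u\}$, which is a subset of $D_{s+1}$. The index $d^{s+1}_u$ is uniform and
independent of $E_u$. Adding the $n$ pairs one at a time, we obtain
\[
\EE\big[\Phi(D_{s+1})-\Phi(D_s)\big]=\sum_u\EE\big[\Phi(E_u\cup\{(u,j)\})-\Phi(E_u)\big]\ge a_{s+1},
\]
where the inequality is diminishing returns. Thus $\EE\,\delta_\lambda(D_s,\dsf^{s+1})\le a_s-a_{s+1}$, and
the sum telescopes.
\end{IEEEproof}

\section{The Information Carried by One Layer}
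\label{app:cross}

The first lemma of this appendix is needed only for linear placement with nonlinear delivery.

\begin{lemma}
\label{lem:shearer}
Let $A\subseteq P_u\subseteq B$, $u\in[n]$, be linear variables. Let $w_u\ge0$ be weights such that
\begin{equation}
\label{eq:blhyp}
\sum_u w_u H(P_u\wedge C\mid A)\le H(C\mid A)
\end{equation}
for every linear variable $C$ with $A\subseteq C\subseteq B$. Then every random variable $X$ satisfies
$\sum_u w_u I(X;P_u\mid A)\le I(X;B\mid A)$. \hfill$\square$
\end{lemma}

\begin{IEEEproof}
We use induction on $\dim B-\dim A$, the case $A=B$ being trivial. Discard the indices with $P_u=A$. Taking
$C=P_u$ shows that $w_u\le1$, so the admissible weight vectors form a polytope. The conclusion is linear in
the weights, and we may assume that they form a vertex of this polytope.

Suppose that (\ref{eq:blhyp}) is strict for all $C$ other than $A$ and $B$. The constraint for $C=A$ is void.
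Hence at most one constraint is active besides the nonnegativity constraints, and at a vertex at most one
weight is nonzero. The conclusion then follows from $w_u\le1$ and $P_u\subseteq B$.

Otherwise, (\ref{eq:blhyp}) holds with equality for some $C$ with $A\subsetneq C\subsetneq B$. The variables
$P_u\wedge C$ satisfy the hypothesis between $A$ and $C$. The variables $P_u\vee C$ satisfy it between $C$ and
$B$. Indeed, for $C\subseteq C'\subseteq B$ we have $(P_u\vee C)\wedge C'=(P_u\wedge C')\vee C$, and so
\begin{align*}
\sum_u w_u H\big((P_u\vee C)\wedge C'\mid C\big)
&=\sum_u w_u\big[H(P_u\wedge C'\mid A)-H(P_u\wedge C\mid A)\big]\\
&\le H(C'\mid A)-H(C\mid A)=H(C'\mid C).
\end{align*}
Next, (\ref{eq:basic}) applied to $X$ and the linear variables $P_u$ and $C$ gives
\[
I(X;P_u\mid A)\le I(X;P_u\wedge C\mid A)+I(X;P_u\vee C\mid C).
\]
By induction, the weighted sum of the right-hand sides is at most
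$I(X;C\mid A)+I(X;B\mid C)=I(X;B\mid A)$.
\end{IEEEproof}

\begin{lemma}
\label{lem:cross}
Let $\nu>0$, let $A=U_\nu(D)$, and let $B\supseteq A$ be a linear variable. Let $X$ be a function of $W$. If
$X$ is linear, or if all the caches are linear, then
\[
\sum_u\Big[I(X;Y_u^D\mid A)-I(X;Y_u^D\mid B)\Big]\le\nu\Big[H(X\mid A)-H(X\mid B)\Big].
\]
\hfill$\square$
\end{lemma}

\begin{IEEEproof}
Let $S$ be a linear variable, let $Y$ be any random variable, and put $P=(S\vee A)\wedge B$. Then
$A\subseteq P\subseteq B$. Inequality (\ref{eq:basic}) for $S\vee A$ and $B$ reads
\[
H(Y\mid S,B)+H(Y\mid P)\le H(Y\mid S,A)+H(Y\mid B).
\]
Adding $H(Y\mid A)$ to both sides and rearranging,
\begin{equation}
\label{eq:meet}
I(S;Y\mid A)-I(S;Y\mid B)\le I(P;Y\mid A).
\end{equation}

\emph{Linear $X$.} Apply (\ref{eq:meet}) with $S=X$ and $Y=Y_u^D$. The variable $P$ does not depend on $u$, and
$H(P\mid A)=H(X\mid A)-H(X\mid B)$ by (\ref{eq:modular}). Summing over $u$ and using
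Lemma~\ref{lem:layers}(b) proves the claim.

\emph{Linear caches.} Now each $Y_u^D$ is linear. Apply (\ref{eq:meet}) with $S=Y_u^D$ and $Y=X$. The $u$-th
term of the sum is then at most $I(X;P_u\mid A)$, where $P_u=(Y_u^D\vee A)\wedge B$. For
$A\subseteq C\subseteq B$, (\ref{eq:modular}) and Lemma~\ref{lem:layers}(b) give
\[
\sum_u H(P_u\wedge C\mid A)=\sum_u I(C;P_u\mid A)\le\sum_u I(C;Y_u^D\mid A)\le\nu H(C\mid A).
\]
Lemma~\ref{lem:shearer} with $w_u=1/\nu$ yields $\sum_u I(X;P_u\mid A)\le\nu I(X;B\mid A)$, as required.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:d2d} and Theorem~\ref{thm:shared}}
\label{app:main}

Let $\theta=0$ for the D2D network and $\theta=1$ for the shared link. In both theorems $t+\theta\ge1$, and we
have to show that
\[
R\ge\frac{n-t}{t+\theta}-11n^3N^{-1/5}.
\]
Fix a scheme with a linear phase, of rate $R$, with $\varepsilon$ as in (\ref{eq:fano}).

\subsection{The decoding constraint}

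Let $X=X_{\dsf}$ and let $A$ be a linear variable. In the D2D case, write $X=(X^1,X^2,\ldots)$ in the order of
transmission. If node $u$ sends $X^\tau$, then $X^\tau$ is a function of $(Z_u,X^{<\tau})$. By the chain rule,
\[
\sum_u I(X;Z_u\mid A)=\sum_\tau\sum_u I(X^\tau;Z_u\mid X^{<\tau},A)
\ge\sum_\tau H(X^\tau\mid X^{<\tau},A)=H(X\mid A).
\]
Moreover, in both models and for every $D$, (\ref{eq:fano}) gives
\begin{align*}
I(X;Y_u^{D+\dsf}\mid A)&=I(X;Y_u^D\mid A)+I(X;W_{d_u}\mid Y_u^D,A)\\
&\ge I(X;Z_u\mid A)+H(W_{d_u}\mid Y_u^D,A)-\varepsilon .
\end{align*}
Consequently,
\begin{equation}
\label{eq:decode}
\sum_u I(X;Y_u^{D+\dsf}\mid A)\ge(1-\theta)H(X\mid A)+\sum_u H(W_{d_u}\mid Y_u^D,A)-n\varepsilon .
\end{equation}

\subsection{Two chains of subspaces}

Let $\eta=N^{-1/5}$, $b=\lceil N^{4/5}\rceil$ and $J=\lfloor n/\eta\rfloor+1$. Let $\lambda_i=i\eta$ for
$0\le i\le J$. By Lemma~\ref{lem:saturation}, there is an $s<b$ such that
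\begin{equation}
\label{eq:goods}
\sum_{i=0}^J\EE\,\delta_{\lambda_i}(D_s,\dsf^{s+1})\le\frac{(J+1)n}{b}.
\end{equation}
Fix this $s$, and write $D=D_s$, $\dsf=\dsf^{s+1}$ and $X=X_{\dsf}$. Define
\[
A_i=U_{\lambda_i}(D),\qquad B_i=U_{\lambda_i+1+\eta}(D+\dsf),\qquad 0\le i\le J,
\]
and $B_{-1}=W$. By Lemma~\ref{lem:layers}(c) and (d),
\[
W=A_0\supseteq A_1\supseteq\cdots\supseteq A_J=0,\qquad
W=B_{-1}\supseteq B_0\supseteq\cdots\supseteq B_J .
\]
The first chain does not depend on $\dsf$. Put
\[
\rho_i=\EE\,H(X\mid B_i),\qquad G_i=\frac1N\sum_u\EE\,H(W\mid Y_u^D,A_i).
\]
Then $0=\rho_{-1}\le\rho_0\le\cdots\le\rho_J\le R$, and $G_0=0$.

Apply Lemma~\ref{lem:cross} to the set $D+\dsf$ and to each pair $B_l\subseteq B_{l-1}$ with $0\le l\le i$.
The left-hand sides telescope, and we obtain
\begin{equation}
\label{eq:upper}
\sum_u\EE\,I(X;Y_u^{D+\dsf}\mid B_i)\le\sum_{l=0}^i(\lambda_l+1+\eta)(\rho_l-\rho_{l-1}).
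\end{equation}
By Lemma~\ref{lem:shift},
\[
H(W_{d_u}\mid Y_u^D,B_i)\ge H(W_{d_u}\mid Y_u^D,A_i)-H(B_i\mid A_i)
\ge H(W_{d_u}\mid Y_u^D,A_i)-\frac{\delta_{\lambda_i}(D,\dsf)}{\eta}.
\]
Given $D$, the index $d_u$ is uniform. Hence the average of $H(W_{d_u}\mid Y_u^D,A_i)$ over $d_u$ is at least
$H(W\mid Y_u^D,A_i)/N$. We insert these bounds in (\ref{eq:decode}) with $A=B_i$, take expectations, and use
(\ref{eq:goods}) and (\ref{eq:upper}). With $p_l=\lambda_l+\theta+\eta$, the result is
\begin{equation}
\label{eq:major}
\sum_{l=0}^i p_l(\rho_l-\rho_{l-1})\ge G_i-\gamma\qquad(0\le i\le J),
\qquad\text{where }\ \gamma=n\varepsilon+\frac{(J+1)n^2}{b\eta}.
\end{equation}

Multiply the $i$-th inequality in (\ref{eq:major}) by $1/p_i-1/p_{i+1}$ for $i<J$, and by $1/p_J$ for $i=J$.
These multipliers are positive, and their sum over $i\ge l$ is $1/p_l$. Adding the inequalities and using
$p_0\ge\eta$, we find
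\begin{equation}
\label{eq:abel}
R\ge\rho_J\ge\sum_{i=1}^J\frac{G_i-G_{i-1}}{p_i}-\frac\gamma\eta .
\end{equation}

\subsection{The memory constraint}

For $1\le i\le J$, define the relative size of the $i$-th layer and the memory spent on it by
\[
h_i=\frac1N\EE\,H(A_{i-1}\mid A_i),\qquad
\kappa_i=\frac1N\sum_u\EE\,I(A_{i-1};Y_u^D\mid A_i).
\]
Each node receives fewer than $b$ segments in $D$, so
\[
\sum_i h_i=1,\qquad \sum_i\kappa_i=\frac1N\sum_u\EE\,H(Y_u^D)\le t+\frac{nb}{N}\le t+2n\eta .
\]
Since $H(W\mid Y_u^D,A_i)=N-H(A_i)-H(Y_u^D\mid A_i)$, we have $G_i-G_{i-1}=nh_i-\kappa_i$. Clearly
$\kappa_i\le nh_i$. The inequality $c_{\lambda_{i-1}}(D,A_{i-1})\le c_{\lambda_{i-1}}(D,A_i)$ gives
$\kappa_i\ge\lambda_{i-1}h_i$.

Layers with $h_i=0$ contribute nothing. For the others, let $\sigma_i=\kappa_i/h_i\in[0,n]$, so that
$p_i\le\sigma_i+\theta+2\eta$. The function
\[
\psi(\sigma)=\frac{n-\sigma}{\sigma+\theta+2\eta}=\frac{n+\theta+2\eta}{\sigma+\theta+2\eta}-1
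\]
is convex and decreasing for $\sigma\ge0$. By (\ref{eq:abel}) and Jensen's inequality,
\[
R+\frac\gamma\eta\ \ge\ \sum_i h_i\psi(\sigma_i)\ \ge\ \psi(t+2n\eta)
\ \ge\ \frac{n+\theta}{t+\theta+2(n+1)\eta}-1\ \ge\ \frac{n-t}{t+\theta}-2(n+1)^2\eta ,
\]
where the last step uses $t+\theta\ge1$. Since $J+1\le3n/\eta$ and $b\ge\eta^{-4}$, we have
$\gamma/\eta\le n\varepsilon/\eta+3n^3\eta$. Finally, $\varepsilon\to0$ as $F\to\infty$ with $N$ fixed, and
$2(n+1)^2+3n^3\le11n^3$. This proves both theorems.

\section{Proof of Theorem~\ref{thm:reuse}}
\label{app:reuse}

Let $a=\min\{\sqrt n,\lfloor\Delta r\sqrt{n/2}\rfloor+1\}$, and consider an $a\times a$ block of the grid. It
contains $a^2\ge g$ nodes, and its diameter is $\sqrt2(a-1)/\sqrt n\le\Delta r$.

Suppose that two nodes $v,v'$ of the block, not necessarily distinct, receive packets from distinct senders
$u,u'$ in the same channel use. Then the distance from $u'$ to $v$ is less than $r+\Delta r$, which the protocol
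model forbids. Hence the whole block receives at most $C_r$ bits per channel use.

Fix the requests of the nodes outside the block, and let $X$ be the list of all packets received by at least
one node of the block. Its length is at most $C_rt_s$ bits, and every node of the block can decode from $X$
and its own cache. If the delivery is linear, then so is $X$. We have thus obtained a shared-link scheme with
a linear phase, with $a^2$ users and rate at most $C_r/T$. Theorem~\ref{thm:shared} gives, as $L\to\infty$,
\[
T^*_{\rm lin}(M)\le C_r\,\frac{a^2\mu+1}{a^2(1-\mu)}
\le C_r\,\frac{\mu}{1-\mu}\left(1+\frac1{g\mu}\right),
\]
which is (\ref{eq:reuse}).

\section{Proof of Theorem~\ref{thm:local}}
\label{app:local}

Choose $n$ distinct segments in uniformly random order, and call them $S_1,\ldots,S_n$. For separate
placement, let $Q$ be the list of all the other segments. For request-only delivery, let $Q$ be a constant. Fix
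$q\in[n]$. For $i\in[q]$, let $X^{(i)}$ be the transmission when each node $k$ requests $S_{k-i+1}$, with
indices taken cyclically. In both cases $Q$ is independent of $S_1,\ldots,S_n$, and each $X^{(i)}$ is a
function of $(S_1,\ldots,S_n,Q)$. Put
\[
\beta_k=I(Z_k;S_{\le k}\mid S_{>k},Q).
\]

\emph{Lower bound on $\sum_k\beta_k$.} Given $(S_{>k},Q)$, the sequence
$X^{(1)},S_k,X^{(2)},S_{k-1},\ldots$, continued for $\min\{k,q\}$ pairs, is a function of $S_{\le k}$. Expand
its mutual information with $Z_k$ by the chain rule, and keep only the terms of the segments. By
(\ref{eq:fano}),
\[
\beta_k\ge\sum_{i=1}^{\min\{k,q\}}
\Big[H\big(S_{k-i+1}\mid X^{(1)},\ldots,X^{(i)},S_{>k-i+1},Q\big)-\varepsilon\Big].
\]
For fixed $i$, the sum of these entropies over $k=i,\ldots,n$ equals
\[
H\big(S_{\le n-i+1}\mid X^{(1)},\ldots,X^{(i)},S_{>n-i+1},Q\big)\ge n-i+1-iR .
\]
Summing over $i$,
\begin{equation}
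\label{eq:triangle}
\sum_{k=1}^n\beta_k\ge\frac{q(2n-q+1)}{2}-\frac{q(q+1)}{2}R-nq\varepsilon .
\end{equation}

\emph{Upper bound on $\EE\beta_k$.} For separate placement, $\beta_k$ is the sum of the entropies of the $k$
components of $Z_k$ that correspond to $S_1,\ldots,S_k$. Hence $\EE\beta_k=kH(Z_k)/N\le k\mu$.

For request-only delivery, let $\pi$ be a uniform permutation of $[N]$, and put
\[
x_l=\EE\,I\big(Z_k;W_{\pi(l)}\mid W_{\pi(1)},\ldots,W_{\pi(l-1)}\big).
\]
Since the segments are independent, $x_l=1-\EE\,H(W_{\pi(l)}\mid Z_k,W_{\pi(1)},\ldots,W_{\pi(l-1)})$, which is
nondecreasing in $l$. Also $\sum_l x_l=H(Z_k)\le\mu N$. Therefore $x_l\le\mu N/(N-n+1)$ for all $l\le n$, and
$\EE\beta_k=x_{n-k+1}+\cdots+x_n\le k\mu N/(N-n+1)$.

In both cases $\EE\beta_k\le k\tilde t/n$, so that $\sum_k\EE\beta_k\le(n+1)\tilde t/2$. Averaging
(\ref{eq:triangle}) and letting $\varepsilon\to0$ gives (\ref{eq:local}).

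\end{document}
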